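\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mel}{\mathcal M}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Decay at infinity for fractional parabolic equations]
{A short proof of the decay estimate at infinity for fractional parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve $(\partial_t-\Delta)^s u=Vu$ in $\R^n\times[-T,0]$. Banerjee and Ghosh
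proved that if $u$ is nontrivial near the origin, then its $L^2$ mass on a cylinder of
fixed size centred at a distant point $x_0$ is at least $e^{-M|x_0|^2\log|x_0|}$.
We give a short, self-contained proof, which replaces the extension problem by one
inequality for functions of one variable. It applies to every $s\in(0,1)$ and every
bounded $V$, where the original theorem requires $s\ge 1/2$ and $V\in C^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following problem goes back to Landis and Oleinik \cite{LO}.

\medskip
\noindent\textbf{Question A.} \emph{Suppose that $u$ is bounded, that
$|\partial_tu-\Delta u|\le C(|u|+|\nabla u|)$ in $\R^n\times[-T,0]$, and that
$u(x,0)=O(e^{-|x|^{2+\epsilon}})$ for some $\epsilon>0$. Must $u$ vanish identically?}
\medskip

Escauriaza, Kenig, Ponce and Vega \cite{EKPV} proved that it must. Their main estimate
says that, unless $u(\cdot,0)$ vanishes on $B_1$,
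\begin{equation}\label{local}
\|u(\cdot,0)\|_{L^2(B_1(x_0))}\ge e^{-M|x_0|^2\log|x_0|}
\qquad\text{for all large }|x_0|.
\end{equation}

Banerjee and Ghosh \cite{BGh} found a space-time version of \eqref{local} for the
fractional powers $H^s$ of the heat operator $H=\partial_t-\Delta$. They pass to the
degenerate extension problem of \cite{NS,ST} and use its regularity theory. A compactness
argument, a monotonicity lemma and a Carleman estimate in the half-space then give a lower
bound for the extended function. This bound is brought back to the boundary by the
propagation of smallness theorem of \cite{AB} and by interpolation inequalities.

Here we work with $H^s$ directly and need none of these ingredients. The tools are
Parseval's identity for Hermite polynomials, Plancherel's theorem, Euler's beta integral
and Cauchy's theorem.

\subsection{Statement of the main results}
The space $\Dom(H^s)$ and its norm are defined in Section~\ref{s:prelim}. Functions may
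be complex valued.

\begin{theorem}\label{main}
Let $n\ge1$, $s\in(0,1)$ and $0<c<T$. Let $u\in\Dom(H^s)$, with
$\|u\|_{\mathscr H^{2s}}\le E$, satisfy
\begin{equation}\label{eq}
(\partial_t-\Delta)^su=Vu\qquad\text{in }\R^n\times[-T,0],
\end{equation}
where $\|V\|_{L^\infty(\R^n\times[-T,0])}\le C$. Suppose that
\begin{equation}\label{nondeg}
\|u\|_{L^2(B_{\sqrt c/2}\times(-c/4,0])}\ge\theta>0.
\end{equation}
Then there is $M=M(n,s,c,C,\theta,E)>1$ such that
\begin{equation}\label{lower}
\int_{B_2(x_0)\times(-c,0]}|u|^2\,dx\,dt>e^{-M|x_0|^2\log|x_0|}
\qquad\text{whenever }|x_0|\ge M.
\end{equation}
\end{theorem}

For $s\in[1/2,1)$ and $\|V\|_{C^2}\le C$ this is \cite[Theorem~1.1]{BGh}. The dependence
of $M$ on $E$ is not listed in that statement, but it is present there too: it enters
through the constant in \cite[Lemma~2.2]{BGh}. Remark~\ref{r:norm} shows that it cannot be
dropped, even when $V=0$.

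The Landis--Oleinik type theorem \cite[Corollary~1.2]{BGh} follows in the same generality.

\begin{corollary}\label{cor}
Let $s\in(0,1)$, and let $u\in\Dom(H^s)$ satisfy \eqref{eq} with $V$ bounded. If
\[
\frac1c\int_{-c}^0|u(x,t)|^2\,dt\le C_1e^{-|x|^{2+\epsilon}}
\qquad\text{for a.e. }x\in\R^n,
\]
for some $c\in(0,T)$ and $C_1,\epsilon>0$, then $u=0$ a.e.\ in $\R^n\times[-T,0]$.
\end{corollary}

\subsection{Key ideas in the proof of Theorem \ref{main}}
Write $r=-t$.

\smallskip
\emph{Step 1.} Expand $u(\cdot,-r)$ in Hermite polynomials at the scale $\sqrt r$. On each
suitably normalized coefficient, $H^s$ acts as the same one-dimensional operator, the
fractional derivative $D^s$ in $r$.

\smallskip
\emph{Step 2.} Under the Mellin transform, the inverse of $r^sD^s$ is multiplication by
$\Gamma(z)/\Gamma(z+s)$. This function is uniformly bounded away from its poles, which
suggests a Carleman estimate with weight $r^{-\alpha}$. The poles are an obstruction,
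because the weight corresponds to a line on their left. We cancel them with a finite
Blaschke product and apply the three lines inequality. The cost is a term involving only
$0<r<\delta$, with a coefficient of size $(\alpha/\delta)^{O(\alpha)}$
(Lemma~\ref{l:1d}). Summing over the Hermite coefficients gives a Carleman estimate for
$H^s$ that already contains the observation term (Theorem~\ref{t:carl}).

\smallskip
\emph{Step 3.} We centre this estimate at $x_0$ and absorb the potential on a short time
interval. The choice $\alpha\sim|x_0|^2$, $\delta=\alpha^{-2}$ gives \eqref{lower}.

\smallskip
Several of these ideas have a history. The weight, a power of $|t|$ times a Gaussian,
comes from the work of Poon \cite{Po} and Escauriaza \cite{Es} on the heat operator, and
the use of Hermite expansions with it comes from \cite{Es}. Keeping the exponent of a
power weight away from a discrete set is familiar from Jerison and Kenig \cite{JK}. The
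Mellin symbol of $D^s$ is classical; see \cite{SKM}. The balance of parameters in Step~3
follows \cite{BK,EKPV}, as it does in \cite{BGh}.

For unique continuation for $H^s$ by way of the extension problem, see
\cite{BG,ABDG,AB,BGh2}; for the elliptic Landis problem by that route, see \cite{RW}.
Carleman inequalities for the fractional Laplacian that avoid the extension were proved by
Seo \cite{Seo}. Closest in spirit to our argument is the recent paper of Prasad \cite{Pr}
on strong unique continuation for $(-\Delta)^su=Vu$. There the obstruction is a Taylor
polynomial, which is shown to cancel when $u$ vanishes to infinite order. Our poles play
the role of that polynomial. Since here $u$ is only small, we need to estimate their
contribution, and Lemma~\ref{l:1d} does this. We use no result of the papers on unique
continuation cited above.

Section~\ref{s:prelim} fixes notation and records the formulas behind Steps 1 and 2.
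Section~\ref{s:key} contains the Carleman estimate, and Section~\ref{s:main} the proofs
of Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Preliminaries}\label{s:prelim}

We write $B_R(x_0)$ for a ball in $\R^n$, $B_R=B_R(0)$, and $\|\cdot\|_2$ for the norm
of $L^2(\R^{n+1})$. The heat kernel is $G(x,r)=(4\pi r)^{-n/2}e^{-|x|^2/4r}$. With
$\hat u(\xi,\sigma)=\int e^{-2\pi i(x\cdot\xi+t\sigma)}u\,dx\,dt$ and the principal branch
of the power,
\[
\widehat{H^su}(\xi,\sigma)=(4\pi^2|\xi|^2+2\pi i\sigma)^s\,\hat u(\xi,\sigma).
\]
The space $\Dom(H^s)=\mathscr H^{2s}$ consists of the $u\in L^2(\R^{n+1})$ for which
\[
\|u\|_{\mathscr H^{2s}}=\|u\|_2+\|H^su\|_2<\infty.
\]
The Sobolev space $W^{2,2}(\R^{n+1})$ embeds in it continuously and densely (truncate
$\hat u$), so $C_0^\infty(\R^{n+1})$ is dense in $\mathscr H^{2s}$.

The identity $\zeta^s=\frac{s}{\Gamma(1-s)}\int_0^\infty(1-e^{-\tau\zeta})\tau^{-1-s}d\tau$,
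valid for $\Re\zeta\ge0$, gives Balakrishnan's formula for Schwartz functions:
\begin{equation}\label{bal}
H^su=\frac{s}{\Gamma(1-s)}\int_0^\infty\frac{u-P_\tau u}{\tau^{1+s}}\,d\tau,
\qquad P_\tau u(x,t)=\int_{\R^n}G(x-y,\tau)u(y,t-\tau)\,dy.
\end{equation}
Its one-dimensional analogue is the Marchaud derivative. Let $C_0^\infty([0,\infty))$ denote
the functions that are smooth up to $r=0$ and vanish for large $r$. For $v$ in this class,
\begin{equation}\label{mar}
D^sv(r)=\frac{s}{\Gamma(1-s)}\int_0^\infty\frac{v(r)-v(r+\tau)}{\tau^{1+s}}\,d\tau
=-\frac1{\Gamma(1-s)}\int_0^\infty\tau^{-s}v'(r+\tau)\,d\tau.
\end{equation}
The second form shows that $D^sv\in C_0^\infty([0,\infty))$.

For a smooth function $w$ on $\R^{n+1}$, bounded together with all its derivatives, and a
multi-index $\beta\in\mathbb N_0^n$, put
\[
w_\beta(r)=\int_{\R^n}\partial_x^\beta w(x,-r)\,G(x,r)\,dx,\qquad r>0.
\]
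The Hermite polynomials $\mathrm{He}_\beta$ form an orthogonal basis of $L^2$ of the
standard Gaussian measure $\omega$. They satisfy
$\int\mathrm{He}_\beta^2\,d\omega=\beta!$ and
$\int\varphi\,\mathrm{He}_\beta\,d\omega=\int\partial^\beta\varphi\,d\omega$. Parseval's
identity for $\varphi(y)=w(\sqrt{2r}\,y,-r)$ therefore reads
\begin{equation}\label{pars}
\int_{\R^n}|w(x,-r)|^2G(x,r)\,dx=\sum_\beta\frac{(2r)^{|\beta|}}{\beta!}|w_\beta(r)|^2.
\end{equation}

\begin{lemma}\label{l:herm}
If $u\in C_0^\infty(\R^{n+1})$, then $u_\beta\in C_0^\infty([0,\infty))$ and
$(H^su)_\beta=D^su_\beta$ for every $\beta$.
\end{lemma}

\begin{proof}
The first claim holds because $u_\beta(r)$ is the value at $x=0$ of
$e^{r\Delta}\partial_x^\beta u(\cdot,-r)$. The function $H^su$ is smooth with bounded
derivatives, since its Fourier transform decays rapidly. As
$G(\cdot,r)*G(\cdot,\tau)=G(\cdot,r+\tau)$, we have
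$(P_\tau u)_\beta(r)=u_\beta(r+\tau)$. Now compare \eqref{bal} with \eqref{mar}. Fubini's
theorem applies because $\partial_x^\beta(u-P_\tau u)=O(\min\{\tau,1\})$ uniformly.
\end{proof}

The Mellin transform is $\Mel v(z)=\int_0^\infty r^{z-1}v(r)\,dr$. For a function $F$ on
the line $\Re z=\lambda$ we write
$\|F\|_{(\lambda)}^2=\frac1{2\pi}\int_\R|F(\lambda+iy)|^2dy$. Plancherel's theorem in the
variable $\log r$ gives
\begin{equation}\label{planch}
\|\Mel v\|_{(\lambda)}^2=\int_0^\infty r^{2\lambda}|v(r)|^2\,\frac{dr}r.
\end{equation}
Set
\[
m(z)=\frac{\Gamma(z)}{\Gamma(z+s)},\qquad A=5m(1/2),\qquad
\Lambda=\tfrac14+\tfrac12\Z.
\]
The function $m$ is meromorphic, with simple poles at $0,-1,-2,\dots$ and no others.

\begin{lemma}\label{l:mellin}
\begin{enumerate}
\item[(i)] If $v\in C_0^\infty([0,\infty))$ and $g=r^sD^sv$, then $\Mel v=m\,\Mel g$ for
$\Re z>0$.
\item[(ii)] $|m(z)|\le A$ whenever $\operatorname{dist}(z,\Z)\ge1/4$, and in particular
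whenever $\Re z\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{mar}, the beta integral and an integration by parts,
\begin{align*}
\Mel g(z)&=-\frac1{\Gamma(1-s)}\int_0^\infty v'(\tau)\int_0^\tau r^{z+s-1}(\tau-r)^{-s}\,dr\,d\tau\\
&=-\frac{\Gamma(z+s)}{\Gamma(z+1)}\int_0^\infty\tau^zv'(\tau)\,d\tau
=\frac{\Gamma(z+s)}{\Gamma(z)}\,\Mel v(z).
\end{align*}

(ii) For $\Re z\ge1/2$, the formula
$m(z)=\Gamma(s)^{-1}\int_0^1\tau^{z-1}(1-\tau)^{s-1}d\tau$ gives $|m(z)|\le m(1/2)$.
Otherwise let $k\ge1$ be the least integer with $\Re z+k\ge1/2$, and write
\[
m(z)=m(z+k)\prod_{j=0}^{k-1}\frac{z+j+s}{z+j}.
\]
The factors with $j\le k-2$ have modulus at most $1$, because $\Re(z+j)<-1/2$. The
remaining one has modulus at most $1+4s\le5$.
\end{proof}

\section{The key lemmas}\label{s:key}

We first move the mass in \eqref{nondeg} to a short time interval that leaves room for a
Carleman weight to be centred after it.

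\begin{lemma}[Non-degeneracy]\label{l:nondeg}
Suppose that $\|u\|_{\mathscr H^{2s}}\le E$ and that \eqref{nondeg} holds. There is
$\eta_0=\eta_0(s,c,\theta,E)\in(0,c/8]$ such that for each $\eta\in(0,\eta_0]$ some
$t_0\in(-c/4,0]$ satisfies
\begin{equation}\label{slab}
\int_{B_{\sqrt c/2}\times(t_0-2\eta,\,t_0-\eta)}|u|^2\,dx\,dt\ge\frac{\eta\theta^2}{c}.
\end{equation}
\end{lemma}

\begin{proof}
Split $\hat u$ at $|\sigma|=L=\eta^{-1/2}$. By Cauchy--Schwarz in $\sigma$, the low
frequency part of $u$ has $L^2(\R^n)$ norm at most $\sqrt{2L}\,\|u\|_2$ at each time. The
high frequency part has $L^2(\R^{n+1})$ norm at most $L^{-s}\|H^su\|_2$. Hence
\[
\|u\|_{L^2(\R^n\times(-\eta,0))}\le(\sqrt2\,\eta^{1/4}+\eta^{s/2})E\le\theta/2
\]
if $\eta_0$ is small enough. So the integral of $|u|^2$ over
$B_{\sqrt c/2}\times(-c/4,-\eta)$ is at least $3\theta^2/4$. The intervals
$[-(j+1)\eta,-j\eta]$ with $1\le j\le c/(4\eta)$ cover $(-c/4,-\eta)$. Thus \eqref{slab}
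holds with $t_0=-(j-1)\eta$ for one of these $j$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[One-dimensional estimate]\label{l:1d}
Let $\lambda,\mu\in\Lambda$ with $\mu>0$ and $d=\mu-\lambda>0$. Let
$v\in C_0^\infty([0,\infty))$ and $g=r^sD^sv$. Then for every $\delta>0$, with
$N=18(1+A^2)$,
\begin{equation}\label{1d}
\int_\delta^\infty r^{2\lambda}|v|^2\,\frac{dr}r
\le N\int_\delta^\infty r^{2\lambda}|g|^2\,\frac{dr}r
+N\,\frac{(18d)^{8d}}{\delta^{2d}}\int_0^\delta r^{2\mu}\big(|v|^2+|g|^2\big)\frac{dr}r.
\end{equation}
\end{lemma}

\begin{proof}
The operator $r^sD^s$ commutes with dilations, so we may take $\delta=1$. Write
$v=v_0+v_1$ and $g=g_0+g_1$, where $v_0,g_0$ are the restrictions to $(0,1)$ and $v_1,g_1$
those to $[1,\infty)$. The functions $\Mel v_1$ and $\Mel g_1$ are entire. One integration
by parts shows that they are $O(1/|z|)$ in every vertical strip. Therefore
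\[
F=\Mel v_1-m\,\Mel g_1
\]
is meromorphic, with at most simple poles, all at integers. By Lemma~\ref{l:mellin}(ii), it
is $O(1/|z|)$ as $|z|\to\infty$ in every vertical strip. By Lemma~\ref{l:mellin}(i),
\begin{equation}\label{small}
F=m\,\Mel g_0-\Mel v_0\qquad\text{for }\Re z>0.
\end{equation}

Let $\nu=\lambda-d$, so that $\nu\in\Lambda$ and $\lambda$ is the midpoint of $[\nu,\mu]$.
Define the finite quantities
\[
X=\|\Mel v_1\|_{(\lambda)},\qquad Y=A\|\Mel g_1\|_{(\lambda)},\qquad
Z=\|\Mel v_0\|_{(\mu)}+A\|\Mel g_0\|_{(\mu)}.
\]
Since $|m|\le A$ on each of the lines $\Re z=\lambda,\mu,\nu$, we have
\begin{equation}\label{three}
X\le Y+\|F\|_{(\lambda)},\qquad\|F\|_{(\mu)}\le Z,\qquad\|F\|_{(\nu)}\le X+Y.
\end{equation}
The first inequality comes from the definition of $F$ and the second from \eqref{small}.
The third comes from the definition of $F$, from \eqref{planch}, and from
$r^\nu\le r^\lambda$ for $r\ge1$.

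To remove the poles of $F$ from the strip $S=\{\nu\le\Re z\le\mu\}$, let
\[
b(z)=\prod_{j\in\Z,\ \nu<j<\mu}\frac{z-j}{z-(2\mu-j)}.
\]
There are $2d$ factors. The point $2\mu-j$ is the mirror image of $j$ in the line
$\Re z=\mu$, so $|b|\le1$ on $S$. On the line $\Re z=\lambda$ we have $|z-j|\ge1/4$. As
$d\ge1/2$, it follows that on this line
\[
|z-(2\mu-j)|\le|z-j|+4d\le18d\,|z-j|,\qquad\text{and so}\qquad|b(z)|\ge(18d)^{-2d}.
\]

The function $\Phi=bF$ is holomorphic near $S$ and is $O(1/|z|)$ in $S$. Apply Cauchy's
theorem to the holomorphic function $\Phi(z)\overline{\Phi(2\lambda-\bar z)}$, moving the
line of integration from $\Re z=\lambda$ to $\Re z=\mu$. This gives
\[
\|\Phi\|_{(\lambda)}^2=\frac1{2\pi}\int_\R\Phi(\mu+iy)\,\overline{\Phi(\nu+iy)}\,dy
\le\|F\|_{(\mu)}\|F\|_{(\nu)}.
\]
With $K=(18d)^{4d}$, the lower bound for $|b|$ and \eqref{three} now yield
$\|F\|_{(\lambda)}^2\le KZ(X+Y)$. Therefore
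\[
X\le Y+\sqrt{KZ(X+Y)}\le Y+\tfrac12(X+Y)+\tfrac12KZ,
\]
that is, $X\le3Y+KZ$. Squaring and using \eqref{planch} gives \eqref{1d}.
\end{proof}

For $w\in L^2(\R^{n+1})$ and almost every $r>0$, put
\[
h_w(r)=\int_{\R^n}|w(x,-r)|^2e^{-|x|^2/4r}\,dx.
\]

\begin{theorem}[Carleman estimate]\label{t:carl}
Let $\alpha\in\Lambda$ with $\alpha\ge n$, let $\gamma=2\alpha+1+n/2$, and let
$0<\delta\le1$. For every $u\in\Dom(H^s)$, with $f=H^su$ and $N$ as in Lemma~\ref{l:1d},
\begin{equation}\label{carl}
\int_\delta^\infty r^{-\gamma}h_u\,dr\le N\int_\delta^\infty r^{2s-\gamma}h_f\,dr
+N\Big(\frac{36\alpha}{\delta}\Big)^{16\alpha}\int_0^\delta(h_u+h_f)\,dr.
\end{equation}
\end{theorem}

\begin{proof}
Each weight in \eqref{carl} is bounded on its domain of integration. Both sides are
therefore continuous on $\mathscr H^{2s}$, and we may assume $u\in C_0^\infty(\R^{n+1})$.
Apply Lemma~\ref{l:1d} with
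\[
v=u_\beta,\qquad\lambda=\frac{|\beta|}2-\alpha,\qquad\mu=\frac{|\beta|}2+\alpha.
\]
Then $g=r^sf_\beta$ by Lemma~\ref{l:herm}, and $d=2\alpha$ does not depend on $\beta$.
Multiply \eqref{1d} by $(4\pi)^{n/2}2^{|\beta|}/\beta!$ and sum over $\beta$. By
\eqref{pars},
\[
\int_\delta^\infty r^{-\gamma}h_u\,dr\le N\int_\delta^\infty r^{2s-\gamma}h_f\,dr
+N\,\frac{(36\alpha)^{16\alpha}}{\delta^{4\alpha}}
\int_0^\delta r^{2\alpha-1-n/2}\big(h_u+r^{2s}h_f\big)\,dr.
\]
This implies \eqref{carl}, since $\delta\le1$ and $2\alpha\ge1+n/2$.
\end{proof}

\section{Proof of the main results}\label{s:main}

Fix $\rho_0=\rho_0(s,C)\in(0,1]$ with $NC^2\rho_0^{2s}\le1/2$, and put $N_1=2N(1+C^2)$.
Both main results come from the following inequality.

\begin{proposition}\label{p:sol}
Let $(x_0,t_0)\in\R^{n+1}$ and $0<\delta<\rho\le\rho_0$. Suppose that $u\in\Dom(H^s)$
satisfies $|H^su|\le C|u|$ a.e.\ in $\R^n\times(t_0-\rho,t_0)$, and set
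\[
h(r)=\int_{\R^n}|u(x,t_0-r)|^2e^{-|x-x_0|^2/4r}\,dx.
\]
Then for all $\alpha\in\Lambda$ with $\alpha\ge n$,
\begin{equation}\label{sol}
\int_\delta^\rho\Big(\frac\rho r\Big)^{2\alpha}h(r)\,dr
\le N_1\|H^su\|_2^2+N_1\Big(\frac{36\alpha}\delta\Big)^{16\alpha}\int_0^\delta h(r)\,dr.
\end{equation}
\end{proposition}

\begin{proof}
After a translation, $(x_0,t_0)=(0,0)$ and $h=h_u$. With $f=H^su$, we have $h_f\le C^2h$
a.e.\ on $(0,\rho)$. Splitting the first integral on the right of \eqref{carl} at $r=\rho$,
we get
\[
N\int_\delta^\infty r^{2s-\gamma}h_f\,dr
\le\frac12\int_\delta^\rho r^{-\gamma}h\,dr+N\rho^{-\gamma}\|f\|_2^2.
\]
The integral on the right is finite and can be absorbed into the left side of \eqref{carl}.
Multiply the resulting inequality by $2\rho^\gamma$, and use $\rho\le1$ and
$\gamma\ge2\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta=\min\{\eta_0,\rho_0/4\}$ and take $t_0$ from Lemma~\ref{l:nondeg}. With
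$\rho=4\eta$ we have $(t_0-\rho,t_0)\subset(-c,0)$, so $|H^su|\le C|u|$ at those times. Put
$R=|x_0|$, and let $I$ be the integral in \eqref{lower}. Below, ``large'' means larger than
a constant depending only on $n,s,c,C,\theta,E$. For large $R$, choose
\[
\alpha\in\Lambda\cap\big[2R^2/\eta,\,3R^2/\eta\big],\qquad\delta=\alpha^{-2},\qquad
K=(36\alpha^3)^{16\alpha}.
\]
Then $\alpha\ge n$, $\delta<\eta$ and $R\ge\sqrt c/2$, and we may apply \eqref{sol}.

If $x\in B_{\sqrt c/2}$ and $\eta<r<2\eta$, then $|x-x_0|\le2R$ and $\rho/r\ge2$, so
\[
(\rho/r)^{2\alpha}e^{-|x-x_0|^2/4r}\ge e^{\alpha-R^2/\eta}\ge e^{R^2/\eta}.
\]
By \eqref{slab}, the left side of \eqref{sol} is at least $c^{-1}\eta\theta^2e^{R^2/\eta}$.
If instead $x\notin B_2(x_0)$ and $0<r<\delta$, then
$e^{-|x-x_0|^2/4r}\le e^{-1/\delta}=e^{-\alpha^2}$. Hence
$\int_0^\delta h\,dr\le I+e^{-\alpha^2}E^2$, and \eqref{sol} gives
\[
c^{-1}\eta\theta^2e^{R^2/\eta}\le N_1E^2\big(1+Ke^{-\alpha^2}\big)+N_1KI.
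\]
For large $R$ we have $Ke^{-\alpha^2}\le1$, and the left side is at least $N_1(2E^2+1)$.
Thus $I\ge1/K$. Finally, for large $R$,
\[
\log K=16\alpha\log(36\alpha^3)<\frac{48R^2}{\eta}\cdot7\log R.
\]
So \eqref{lower} holds for any $M>\max\{1,336/\eta\}$ that also exceeds the lower bounds
imposed on $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $u$ does not vanish a.e.\ in $B_{\sqrt c/2}(y)\times(-c/4,0]$ for some
$y\in\R^n$. Apply Theorem~\ref{main} to $u(\cdot+y,\cdot)$. Together with the decay
hypothesis it gives, for some $M$ and all sufficiently large $|x_0|$,
\[
e^{-M|x_0|^2\log|x_0|}<\int_{B_2(y+x_0)\times(-c,0]}|u|^2\,dx\,dt
\le c\,C_1|B_2|\,e^{-(|x_0|/2)^{2+\epsilon}},
\]
which is impossible. Hence $u=0$ a.e.\ in $\R^n\times(-c/4,0)$.

Let $\tau\in[c/4,T]$ be the largest number such that $u=0$ a.e.\ in $\R^n\times(-\tau,0)$,
and suppose that $\tau<T$. Apply Proposition~\ref{p:sol} with
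\[
\delta=\min\{\tau,\,T-\tau,\,\rho_0/2\},\qquad\rho=2\delta,\qquad t_0=-\tau+\delta,
\qquad x_0=0.
\]
Since $h=0$ a.e.\ on $(0,\delta)$, the right side of \eqref{sol} does not depend on
$\alpha$. Letting $\alpha\to\infty$ gives $h=0$ a.e.\ on $(\delta,2\delta)$. So $u=0$ a.e.\
in $\R^n\times(-\tau-\delta,0)$, contrary to the choice of $\tau$.
\end{proof}

\begin{remark}\label{r:norm}
Theorem~\ref{main} is false if $M$ is required to be independent of the size of $u$. Take
a nonzero $\phi\ge0$ in $C_0^\infty((-T-2,-T-1))$. Let $\psi\in C_0^\infty(\R)$ agree on
$(-\infty,1]$ with the fractional integral
$\Gamma(s)^{-1}\int_{-\infty}^t(t-\tau)^{s-1}\phi(\tau)\,d\tau$. Then $\psi>0$ on $[-T,0]$,
and
\[
u(x,t)=\psi(t)\,G(x-y,t+T+3),
\]
extended by zero for $t\le-T-2$, is a Schwartz function. Since
$P_\tau u(x,t)=\psi(t-\tau)G(x-y,t+T+3)$, formula \eqref{bal} gives
$H^su=\phi(t)G(x-y,t+T+3)$ for $-T-2<t\le0$. Thus $u$ solves \eqref{eq} with $V=0$.

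Fix any $x_0$ with $|x_0|>2$. Put $a=4(T+3)$ and $y=-\ell x_0/|x_0|$, and let
$\ell\to\infty$. On $B_2(x_0)\times(-c,0]$ we have $u\lesssim e^{-(\ell+|x_0|-2)^2/a}$. On
$(B_{\sqrt c/2}\cap B_\ell(y))\times(-\ell^{-2},0]$, a set of measure $\gtrsim\ell^{-2}$, we
have $u\gtrsim e^{-\ell^2/a}$. So if $u$ is multiplied by a constant to give equality in
\eqref{nondeg}, the integral in \eqref{lower} tends to $0$.
\end{remark}

\end{document}
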